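\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\heading}[1]{\begin{center}\emph{#1}\end{center}\nopagebreak}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Jj}{\mathcal J}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{The least second Chern class of a good rank two bundle on a hypersurface of $\PP^3$}

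Let $X\subset\PP^3$ be a smooth complex surface of degree $\delta\geq4$ whose Picard group is generated by $\Oo_X(1)$. We write $M_X(c_1,c_2)$ for the moduli space of slope-stable bundles of rank two with determinant $\Oo_X(c_1)$ and second Chern class $c_2$. Its expected dimension is $\Delta-3\chi$, where
$$\Delta=4c_2-\delta c_1^2,\qquad \chi=\chi(\Oo_X)=\tfrac16(\delta^3-6\delta^2+11\delta).$$
A component is \emph{good} if it is generically reduced of that dimension. For large $c_2$ there is a single component and it is good \cite{GL}, \cite{OG}. For $c_1=0$, Mestrano \cite{Me} constructed a good component when $c_2\geq\frac14\delta^2(\delta-2)$, or $c_2\geq\frac14\delta(\delta-1)(\delta-3)$ if $\delta$ is odd. She showed that its general bundle has natural cohomology when $c_2>\frac1{12}(13\delta^3-24\delta^2+8\delta)$. Later work on small $c_2$ has dealt with the quintic \cite{MS} and with the number of components \cite{CH}, \cite{CHK}. We know of no published improvement of these two bounds in arbitrary degree.

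Here we find the exact bounds for a general surface. We show (theorem \ref{main}) that \emph{if $X$ is general of degree $\delta\geq16$, then $M_X(c_1,c_2)$ has a good component if and only if its expected dimension is nonnegative, and it then has one whose general bundle has natural cohomology}. For $c_1=0$, both of Mestrano's bounds thus become
$$c_2\geq\tfrac18(\delta^3-6\delta^2+11\delta).$$
The theorem also covers small degrees. Put
$$\Delta_0=\begin{cases}\frac13\delta(\delta^2-4)&\text{if }c_1\equiv\delta\pmod2,\\[2pt]
\frac13(\delta-1)(\delta-3)(\delta+4)&\text{otherwise.}\end{cases}$$
For every $\delta\geq4$, a general $X$ carries a good stable bundle with natural cohomology exactly when $\Delta\geq\max(3\chi,\Delta_0)$.

Without supposing $X$ general, we halve Mestrano's bound for a good component (proposition \ref{every}), using a theorem of Faenzi and Pretti. We also obtain components of different dimensions for general $X$ of any degree $\delta\geq9$ (corollary \ref{red}). Remark \ref{open} says what is left open.

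Our bundles start on special surfaces, those defined by Pfaffians, where in large degree they are rigid. We then raise $c_2$ by elementary transformations at points, as in \cite{Me}, but we let the surface move too. Each step removes four obstructions, and the process ends on the general surface. The link between Pfaffians and good bundles is due to Beauville \cite[Lemma 7.7]{Be}. Pfaffian representations of the general surface of degree at most $15$ were found by Schreyer (appendix to \cite{Be}), Faenzi \cite{Fa} and Chiantini--Faenzi \cite{CF}. In particular, the case $e=2$, $\delta\leq15$ of proposition \ref{rank} is essentially Faenzi's. Our proofs use no machine computation.

\section{Preliminaries}

Put $\kappa=\delta-4$, so that $K_X=\Oo_X(\kappa)$, and let $S_r$ be the space of forms of degree $r$ on $\PP^3$. For a bundle $E$ of rank two on $X$ we set
$$\ad E=\Sym^2E\,(-c_1),\qquad W_r(E)=H^0(\ad E(\kappa-r)).$$
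The obstruction space $H^2(\ad E)$ is dual to $W_0(E)$, and $E$ is \emph{good} if $W_0(E)=0$. It has \emph{natural cohomology} if each twist $E(j)$ has at most one nonzero cohomology group. Both conditions are open in families. Riemann--Roch gives
\begin{equation}\label{RR}
4\chi(E)=\tfrac13\delta(\delta^2-4)+\delta(c_1-\kappa)^2-\Delta
\end{equation}
and, for $E$ stable,
\begin{equation}\label{RRad}
h^1(\ad E)-\dim W_0(E)=\Delta-3\chi .
\end{equation}
A component is good exactly when it contains a good bundle.

\begin{lemma}\label{nosec}
If $E$ is good or has natural cohomology, then $H^0(E(j))=0$ whenever $c_1+2j\leq\kappa$.
\end{lemma}
\begin{proof}
Let $s$ be a nonzero section of $E(j)$ and $u$ a nonzero form of degree $\kappa-c_1-2j$. Then $us^2$ is a nonzero element of $W_0(E)$, and $us$ is a nonzero element of $H^0(E(\kappa-c_1-j))=H^2(E(j))^*$.
\end{proof}

\begin{proposition}\label{nec}
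Let $E$ be a stable bundle. If $E$ is good, then $\Delta\geq3\chi$. If $E$ has natural cohomology, or if $E$ is good and $c_1\equiv\delta\pmod 2$, then $\Delta\geq\Delta_0$.
\end{proposition}
\begin{proof}
The first assertion follows from (\ref{RRad}). If $c_1\equiv\delta$, twist so that $c_1=\kappa$. Lemma \ref{nosec} and duality give $h^0(E)=h^2(E)=0$, and (\ref{RR}) gives $\Delta\geq\Delta_0$.

Now let $c_1=\kappa+1$ and let $E$ have natural cohomology. By (\ref{RR}) we must prove that $m=\chi(E)$ is less than $\delta$. Suppose $m\geq\delta$. Then $\chi(E(j))=m+\delta j(j+1)>0$, so $H^1(E(j))=0$ for all $j$. Also $h^0(E(-1))=h^2(E)=0$. Thus $E$ is $2$-regular and has a minimal free resolution of length one on $\PP^3$. Since $\mathcal Ext^1(E,\Oo_{\PP^3}(-3))\cong E$, this resolution has the form
$$0\to\Gg^*(-3)\to\Gg\to E\to0,\qquad \Gg=\Oo^m\oplus\Oo(-1)^b\oplus\Oo(-2)^a,$$
and $2\delta=3m+b-a$. By minimality the summand $\Oo(-1)^a$ of $\Gg^*(-3)$ injects into $\Oo^m$, so $a\leq m$. Hence $a=m=\delta$ and $b=0$. The matrix is then block triangular, and the determinant of the block $\Oo(-1)^\delta\to\Oo^\delta$ defines $X$. The cokernel of this block is a line bundle $L$ on $X$ with $h^0(L)=\delta$ and $h^0(L(-1))=0$. No $\Oo_X(j)$ has these properties.
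\end{proof}

\heading{Local theory on a moving surface}

Let $U$ be either the variety of all smooth surfaces of degree $\delta$ or a single point of it. Let $\Mm(\Delta)\to U$ be the relative moduli space of slope-stable torsion-free sheaves of rank two with determinant $\Oo(c_1)$ and invariant $\Delta$. Its relative tangent and obstruction spaces are the trace-free parts of $\mathrm{Ext}^1$ and $\mathrm{Ext}^2$ (\cite[\S4.5]{HL}, \cite[Theorem 4.1]{HT}). So each of its components has dimension at least $\dim U+\Delta-3\chi$.

We call a point $(X,E)$ a \emph{regular pair} if $\Pic X=\ZZ\cdot\Oo_X(1)$, $E$ is locally free, and $\Mm(\Delta)$ has exactly that dimension at $(X,E)$. The last condition holds if $E$ is good, since $\Mm(\Delta)\to U$ is then smooth at $(X,E)$.

We regard $W_r(E)$ as a linear system on the threefold $\PP(E)$ of one-dimensional quotients of $E$. It has degree two on the fibres of $\PP(E)\to X$. For $p\in\PP(E)$, let $W_r(E)(-2p)$ be the subspace of sections vanishing to order at least two at $p$.

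The next statement refines propositions 1.5 and 3.4 of \cite{Me}, from which we take the dimension count and the argument for natural cohomology.

\begin{proposition}\label{step}
Let $(X,E)$ be a regular pair with invariant $\Delta$, and let $p\in\PP(E)$ be general. There is a regular pair $(X',E')$ with invariant $\Delta+4$ such that
$$\dim W_r(E')\leq\dim W_r(E)(-2p)\qquad\text{for all }r\geq0 .$$
If $E$ has natural cohomology, $E'$ can be chosen to have it too.
\end{proposition}
\begin{proof}
The point $p$ is a surjection $E\to\CC_x$. Its kernel $F$ is stable with invariant $\Delta+4$. Let $\Ff$ be a universal family over a small analytic neighbourhood $V$ of $(X,F)$ in $\Mm(\Delta+4)$. Near $x$ we have $F\cong\Oo\oplus\mathfrak m_x$. So $\Ff$ has a local resolution
$$0\to\Oo\xrightarrow{\,v\,}\Oo^3\to\Ff\to0,$$
where $v=(v_1,v_2,v_3)$ restricts on $X$ to $(z_1,z_2,0)$, with $z_1,z_2$ coordinates at $x$. The equations $v_1=v_2=0$ define a section $\sigma$ over $V$ of the family of surfaces. The locus $\partial\subset V$ of sheaves that are not locally free is given by the single equation $v_3\circ\sigma=0$.

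Over $\partial$ the sheaf $\Ff$ is locally $\Oo\oplus\Jj_\sigma$, so the double duals form a deformation of $E$. A point of $\partial$ is determined by the surface, the double dual and a point of its projectivization. Therefore
$$\dim\partial\leq\dim U+\Delta-3\chi+3 .$$
Every component of $V$ has dimension at least $\dim U+\Delta+4-3\chi$. So none lies in $\partial$, and all have exactly that dimension. Take a disc in $V$ meeting $\partial$ only at $(X,F)$, and let $(X',E')$ be a very general point of it. The surfaces with larger Picard group form a countable union of closed sets not containing $X$. So $(X',E')$ is regular.

Locally $\Sym^2\Ff$ is the cokernel of multiplication by $v$ from $\Oo^3$ to $\Sym^2\Oo^3$. This map is injective on each surface, so $\Sym^2\Ff$ is flat over $V$. Near $x$ we have $\Sym^2F=\Oo\oplus\mathfrak m_x\oplus\mathfrak m_x^2$. This is the subsheaf of $\Sym^2E$ of sections vanishing to order two at $p$. The inequalities follow by semicontinuity.

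Finally let $E$ have natural cohomology. By duality it suffices to consider twists with $c_1+2j\geq\kappa$. Lemma \ref{nosec} and duality give $H^2(F(j))=H^2(E(j))=0$. If $H^0(E(j))=0$, then $H^0(F(j))=0$. Otherwise $H^1(E(j))=0$ and $H^0(E(j))\to\CC_x$ is onto, so $H^1(F(j))=0$. These vanishings pass to $E'$.
\end{proof}

\heading{The conditions imposed by a double point}

For general $p$, the codimension of $W_r(E)(-2p)$ in a nonzero $W_r(E)$ is one more than the dimension of the image of $\PP(E)$ under this linear system. This follows from generic smoothness. We call a stable bundle $E$ \emph{degenerate} if $W_0(E)=S_r\,\phi_0$ for some $r\geq1$ and some nonzero $\phi_0\in W_r(E)$. In that case $r<\kappa$, because $H^0(\ad E)=0$, and so $\dim W_0(E)=\binom{r+3}3$.

\begin{lemma}\label{four}
Let $E$ be a stable bundle with natural cohomology which is not degenerate, and put $w=\dim W_0(E)$. Then $\dim W_0(E)(-2p)=\max(0,w-4)$ for general $p$.
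\end{lemma}
\begin{proof}
We may suppose $w\geq1$. We must show that the image of $\PP(E)$ has dimension $\min(3,w-1)$.

Suppose first that $W_1(E)\neq0$. Take $\phi_0\neq0$ in $W_r(E)$ with $r$ maximal. It vanishes on no curve of $X$, so the elements of $W_0(E)$ proportional to $\phi_0$ over $\CC(X)$ are those of $S_r\phi_0$. The ratios of these generate $\CC(X)$. As $E$ is not degenerate, some other ratio is nonconstant on the fibres. The image therefore has dimension three.

Suppose now that $W_1(E)=0$. No divisor of the system then has a component pulled back from $X$. Nor is it the sum of two divisors of degree one on the fibres: these would be given by sections of $E(j_1)$ and $E(j_2)$ with $c_1+j_1+j_2=\kappa$, against lemma \ref{nosec}. Hence \emph{every divisor of the system is reduced and irreducible}.

A subsystem of vector dimension at least three cannot map $\PP(E)$ to a curve, since a hyperplane through two general points of the curve would give a reducible divisor. This settles the case $w\leq3$. It remains to exclude a subsystem of dimension four which defines a dominant map $\varphi$ to a nonplanar surface $\Sigma\subset\PP^3$.

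Consider the open set where $\varphi$ is defined and is a submersion to the smooth part of $\Sigma$, and let $\Sigma^\circ$ be its image. A curve of $\Sigma$ meeting $\Sigma^\circ$ has a divisor in its preimage, so it lies in at most one plane. Thus no line of $\Sigma$ meets $\Sigma^\circ$. In particular $\Sigma$ is not a quadric.

The fibre over a general $x\in X$ is not contracted by $\varphi$, since otherwise two divisors of the system would share a component. Its image is therefore a conic, spanning a plane $\Pi_x$. The divisor corresponding to $\Pi_x$ contains this fibre. Each divisor of the system contains only finitely many fibres, so the planes $\Pi_x$ form a family of dimension two. A general $\Pi_x$ then contains none of the finitely many curves of $\Sigma\setminus\Sigma^\circ$. Its divisor is reduced and irreducible, so the same is true of $\Pi_x\cap\Sigma$. This plane section is thus a conic, and $\Sigma$ is a quadric, a contradiction.
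\end{proof}

\begin{proposition}\label{descent}
Let $(X,E)$ be a regular pair with $\Delta<3\chi$. Suppose that $H^1(\ad E)=0$ and that $E$ has natural cohomology and is not degenerate. Then some surface of $U$ carries a good stable bundle with natural cohomology, with the same $c_1$, whose invariant lies between $3\chi$ and $3\chi+3$.
\end{proposition}
\begin{proof}
We use induction on $w=\dim W_0(E)=3\chi-\Delta$. Let $(X',E')$ be given by proposition \ref{step}. If $w\leq4$, then $E'$ is good by lemma \ref{four}, and we are done. If $w>4$, the lemma and (\ref{RRad}) give $\dim W_0(E')=w-4$ and $H^1(\ad E')=0$. It remains to see that $E'$ is not degenerate.

Suppose it is, for some $r\geq1$. Then $w=\binom{r+3}3+4$ and $W_r(E)(-2p)\neq0$. The second fact forces $\dim W_r(E)\geq3$. Take independent elements $\phi_1,\phi_2,\phi_3$ of $W_r(E)$.

If $\phi_1$ and $\phi_2$ are proportional over $\CC(X)$, then $\phi_1$ vanishes on a curve. So $W_{r+1}(E)\neq0$ and $w\geq\binom{r+4}3\geq\binom{r+3}3+6$, a contradiction.

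Otherwise $W_0(E)$ contains $S_r\phi_1\oplus S_r\phi_2$. If this sum contained $S_r\phi_3$, we would have $\phi_3=a\phi_1+b\phi_2$ with rational functions $a,b$ that preserve the finite-dimensional space $S_r$, hence are constant. So $w\geq2\binom{r+3}3+1\geq\binom{r+3}3+5$, again a contradiction.
\end{proof}

\section{Construction of bundles via Pfaffian surfaces}

In this section $U$ is the variety of all smooth surfaces of degree $\delta$. For $e\in\{2,3\}$ we consider skew-symmetric maps $\Phi:\Gg^*(-e)\to\Gg$ on $\PP^3$, where
$$\begin{array}{llll}
e=2:& N=\delta,& \Gg=\Oo^N\oplus\Oo(-1)^N,& \tau=4N^2-5N;\\[2pt]
e=3:& N=\delta-1,& \Gg=\Oo^N\oplus\Oo(-2)^{N-2},& \tau=4N^2.
\end{array}$$
Thus $\Phi=\left(\begin{smallmatrix}A&B\\-B^T&C\end{smallmatrix}\right)$, where $A$ has entries of degree $e$ and $B$ has linear entries. The block $C$ is constant if $e=2$ and zero if $e=3$. The Pfaffian of $\Phi$ has degree $\delta$. Let $X$ be its zero locus and $E$ the cokernel of $\Phi$. With $c_1=\delta-e$, one checks in both cases that
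\begin{equation}\label{tau}
\tau=\dim U+\Delta_0-3\chi .
\end{equation}

\begin{lemma}\label{basic}
For very general $\Phi$, the surface $X$ is smooth with Picard group $\ZZ\cdot\Oo_X(1)$, and $E$ is a stable bundle of rank two with natural cohomology, $c_1=\delta-e$ and $\Delta=\Delta_0$.
\end{lemma}
\begin{proof}
Among scalar matrices of the given block shape, the hypersurface $\Pf=0$ is singular along a set of codimension at least six. This is classical for $e=2$. For $e=3$ the Pfaffian is the pairing of $A$ with the maximal minors of $B$. A singular point then has either $\operatorname{rk}B\leq N-4$ (codimension eight), or $\operatorname{rk}B=N-3$ and $A=0$ on $\ker B^T$ (codimension $3+3$).

By generic smoothness, a general $\Phi$ in five variables therefore defines a smooth threefold in $\PP^4$. The very general hyperplane section of a smooth threefold of degree $\delta\geq4$ in $\PP^4$ has Picard group $\ZZ\cdot\Oo(1)$, by Lefschetz's monodromy argument \cite[Ch.~3]{Vo}. This proves the assertion on $X$.

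As $X$ is smooth, $\Phi$ has corank two along it, and $E$ is a bundle of rank two on $X$. Dualizing $\Phi$ gives $E\cong E^*(\delta-e)$, so $c_1=\delta-e>0$. The resolution gives $H^1(E(j))=0$ for all $j$, $H^0(E(j))=0$ for $j<0$ and $H^2(E(j))=0$ for $j\geq0$. Hence $E$ is stable with natural cohomology. Finally $\chi(E)=N$, and (\ref{RR}) gives $\Delta=\Delta_0$.
\end{proof}

\begin{lemma}\label{tangent}
For such $\Phi$, every first-order deformation of $(X,E)$ comes from a skew-symmetric deformation of $\Phi$. The tangent space to $\Mm(\Delta_0)$ at $(X,E)$ has dimension at most $\tau$. In particular the pair is regular.
\end{lemma}
\begin{proof}
Let $E_\varepsilon$ be the deformed bundle. Since $H^1(E(j))=0$ for $j\geq0$, the surjection $\Gg\to E$ lifts, and $E_\varepsilon$ is the cokernel of some $\Phi+\varepsilon\dot\Phi$. Then $E_\varepsilon^*(\delta-e)$ is the cokernel of $\Phi-\varepsilon\dot\Phi^T$. The determinant gives an isomorphism between these two sheaves. As $E$ is simple, a multiple of it is the identity modulo $\varepsilon$. So $\dot\Phi$, $-\dot\Phi^T$ and $\frac12(\dot\Phi-\dot\Phi^T)$ have the same class in $\mathrm{Ext}^1_{\PP^3}(E,E)$. This proves the first assertion.

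The variations $g\Phi+\Phi g^T$, with $g\in\mathrm{End}\,\Gg$, give trivial deformations. If $g\Phi+\Phi g^T=0$, then $g$ induces a scalar $\lambda$ on $E$. So $g=\lambda+\Phi h$ for some $h:\Gg\to\Gg^*(-e)$, and $2\lambda+\Phi(h-h^T)=0$. Since $\Phi$ is not invertible on $X$, we get $\lambda=0$ and $h=h^T$. The tangent space therefore has dimension at most
$$h^0(\textstyle\bigwedge^2\Gg\,(e))-\dim\mathrm{End}\,\Gg+h^0(\Sym^2\Gg^*(-e)).$$
For $e=2$ this is $\bigl(11\binom N2+4N^2\bigr)-6N^2+\binom{N+1}2=\tau$. For $e=3$, with $a=N-2$, it is $\bigl(20\binom N2+4Na\bigr)-(N^2+a^2+10Na)+4\binom{a+1}2=\tau$. Regularity follows from (\ref{tau}).
\end{proof}

\heading{Degeneration to an arrangement of planes}

We now bound from below the dimension of the family of these surfaces. Fix linear forms $l_1,\dots,l_N$ in general position, and for each triple of distinct indices a nonzero vector $p_{ijk}$ on which $l_i,l_j,l_k$ vanish. We use three sets of parameters, indexed by $i\neq j$:
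\begin{itemize}
\item forms $D_{ij}=D_{ji}\in S_e$;
\item linear forms $B_{ij}$;
\item nonzero scalars $C_{ij}=-C_{ji}$, arbitrary if $e=2$, and of the form $t_i-t_j$ if $e=3$.
\end{itemize}
For an ordered triple put
$$\mu(k,j,i)=D_{ij}(p_{ijk})\,B_{kj}(p_{ijk})\,C_{ik}/C_{ij}.$$
Let $T_{ijk}$ be the sum of the six terms $\pm\mu$ given by the orderings of $\{i,j,k\}$. The signs arise in the next proof and play no role afterwards.

\begin{lemma}\label{model}
Suppose that, for some $D$, the map $(B,C)\mapsto(T_{ijk})$ has generic rank $r$. Then the forms $\Pf\Phi$ fill a cone of dimension at least $\binom{\delta+3}3-\binom N3+r$ in $S_\delta$.
\end{lemma}
\begin{proof}
Form the $2N\times2N$ skew-symmetric matrix with diagonal blocks $(\varepsilon^3D_{ij}/C_{ij})$ and $C$, and with upper right block $\mathrm{diag}(l_i)+\varepsilon^2(B_{ij})$. If $e=2$, let $g_\varepsilon$ be its Pfaffian. If $e=3$, let $g_\varepsilon$ be the sum of those terms of the Pfaffian that contain an entry of the block $C$. In that case $C$ has rank two, and after a constant change of basis only its entries $(1,2)$ and $(2,1)$ are nonzero. Then $g_\varepsilon$ is a scalar multiple of the Pfaffian obtained by deleting these two rows and columns. So in both cases $g_\varepsilon$ is of the form $\Pf\Phi$.

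For a set $J$ of indices put $L_J=\prod_{i\notin J}l_i$. A term of the Pfaffian is a product of some $L_J$, of $n$ entries from each diagonal block, and of $|J|-2n$ factors $\varepsilon^2B_{ij}$. Its order in $\varepsilon$ is $2|J|-n\geq\frac32|J|$. Hence
$$g_\varepsilon=g_0+\varepsilon^3\Bigl(\sum_{i<j}\pm D_{ij}L_{ij}+O(\varepsilon)\Bigr),\qquad
g_\varepsilon(p_{ijk})=\varepsilon^5\bigl(L_{ijk}(p_{ijk})\,T_{ijk}+O(\varepsilon)\bigr),$$
where $g_0$ does not depend on the parameters.

The $\binom N3$ forms $L_{ijk}$ separate the points $p_{ijk}$, so they are a basis of $S_{N-3}$. Modulo the ideal of the $L_{ij}$, the multiples of a given $L_{ijk}$ span at most a line in each degree. It follows that $\sum S_eL_{ij}$ is the space $I\subset S_\delta$ of forms vanishing at all the $p_{ijk}$, and that it has codimension $\binom N3$.

Take as coordinates on $S_\delta$ a projection onto $I$ and the values at the $p_{ijk}$. After rescaling them, the map $(D,B,C)\mapsto g_\varepsilon-g_0$ tends to $\bigl(\sum\pm D_{ij}L_{ij},(T_{ijk})\bigr)$. The differential of the limit is block triangular, of rank at least $\dim I+r$ at some point. The same bound holds for small $\varepsilon\neq0$.
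\end{proof}

We compute the rank by keeping one dominant term of each $T_{ijk}$, in the manner of Draisma's tropical bounds for secant varieties \cite{Dr}. Put
$$\rho=\tfrac12N(5N-13)\quad(e=2),\qquad\rho=2N^2-4N-3\quad(e=3).$$

\begin{lemma}\label{design}
For suitable $D$, the map $(B,C)\mapsto(T_{ijk})$ has generic rank at least $\min\bigl(\binom N3,\rho\bigr)$.
\end{lemma}
\begin{proof}
Until the last step we suppose $N\geq15$ if $e=2$, and $N\geq13$ if $e=3$. Indices are read modulo $N$, and $|ij|$ denotes the distance from $i$ to $j$ on the cycle $\ZZ/N$. Only the restriction of $B_{kj}$ to the line $l_k=l_j=0$ matters, so $B$ amounts to $2N(N-1)$ variables.

\smallskip\noindent\emph{Step 1: choice of terms.} For $1\leq n<N/2$ we define sets $R_n$ and $Q_n$ of positive integers. For $n\leq5$ they are given by the table
$$\begin{array}{cc|ccccc}
&n&1&2&3&4&5\\\hline
e=2&R_n&3,4,5&3,4,5&1,2,3&1,2,4&1,2,5\\
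&Q_n&1,2&1,2&4,5&3,5&3,4\\\hline
e=3&R_n&1,2,3&1,2&3,4&1,4&2,3\\
&Q_n&3,5&3,4&2,4&1,2&1,2
\end{array}$$
For $n\geq6$ put $R_n=\{y\leq4:2n+y\leq N\}$ and $Q_n=\{x\leq2:x+2n<N\}$.

Call $(x,y)$ \emph{direct} if $y\in R_x$, and \emph{reverse} if $x\in Q_y$. No pair is both. For every $a\in\ZZ/N$, we choose in the triangle $\{a,a+x,a+x+y\}$ the term
$$\mu(a,a+x,a+x+y)\ \text{ if $(x,y)$ is direct},\qquad\mu(a+x+y,a+x,a)\ \text{ if it is reverse}.$$
Let $z=N-x-y$ be the third gap. For reverse pairs, $z>x$ and $z>y$. For direct pairs, $z\geq x$ and $z>y$, except when $e=2$, $N=15$ and $x=y=z=5$. So a triangle receives at most one chosen term, except that these equilateral triangles receive three.

\smallskip\noindent\emph{Step 2: the chosen terms dominate.} For each reverse pair $(x,y)$ and each $a$, make $D_{a+x,\,a+x+y}$ vanish at the point of the corresponding triangle. This prescribes at most two zeros of each $D_{ij}$ on the line $l_i=l_j=0$. As $e\geq2$, we can arrange that all other values $D_{ij}(p_{ijk})$ are nonzero. The chosen terms are then nonzero.

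For $1\leq k\leq N$, put $\eta_{kj}=d/N+k/N^3$ if $j=k+d$ with $1\leq d<N/2$, and $\eta_{kj}=0$ otherwise. Multiply $D_{ij}$ by $s^{|ij|}$ and $B_{kj}$ by $s^{|kj|-\eta_{kj}}$, where $s>0$ is small. The exponent of $s$ in $\mu(k,j,i)$ is the perimeter of the triangle minus $|ik|+\eta_{kj}$. Since $0\leq\eta_{kj}<1$, the dominant term is found by maximizing first $|ik|$ and then $\eta_{kj}$, among the nonzero terms.

If $z>x$ and $z>y$, the only longest side is $\{a,a+x+y\}$. The two terms to compare have $j-k=x$ and $j-k=-y$. The first dominates for a direct pair, and vanishes for a reverse pair. If $z=x>y$, there are four terms to compare, with $j-k=\pm x,\pm y$, and the one with $j-k=x$ dominates. In an equilateral triangle, one of the three chosen terms dominates.

Divide each $T_{ijk}$ by its lowest power of $s$ and let $s$ tend to $0$. For small $s$, any set of these $T_{ijk}$ has generic rank at least that of the set of its dominant terms.

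\smallskip\noindent\emph{Step 3: the chosen terms have rank at least $\rho$.} Put $\theta_{ij}=\theta_{ji}=\dot C_{ij}/C_{ij}$. The kernel of their differential is given by one equation for each chosen term $\mu(k,j,i)$:
\begin{equation}\label{ker}
\dot B_{kj}(p_{ijk})+B_{kj}(p_{ijk})\,(\theta_{ik}-\theta_{ij})=0 .
\end{equation}
The unknown $\dot B_{kj}$ occurs in $|R_n|$ equations if $j=k+n$, in $|Q_n|$ equations if $j=k-n$, and in none if $j=k+N/2$. For fixed $k$ this number is at least two, except for two values of $j$, where it is one and zero. So once $\theta$ is given, $\dot B$ is determined up to $3N$ parameters. It is therefore enough to show that the $\theta$ which occur span at most $N$ dimensions if $e=2$, and that the $\dot t$ which occur span at most three if $e=3$. Indeed the rank is then at least
$$2N(N-1)-3N+\tbinom N2-N=\rho,\qquad\text{respectively}\qquad 2N(N-1)-3N+N-3=\rho .$$

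Define, for $2\leq m\leq N-2$,
$$q_m(i)=\theta_{i-m,\,i}-\theta_{i-m+1,\,i}-\theta_{i-m,\,i+1}+\theta_{i-m+1,\,i+1}.$$
Suppose $|R_x|\geq3$ and pick $y_0\in R_x$. Take $B_{a,a+x}$ nonzero on its line and vanishing at the point of the triangle $\{a,a+x,a+x+y_0\}$. By (\ref{ker}), $\dot B_{a,a+x}$ is a multiple of $B_{a,a+x}$. So $\theta_{a,\,a+x+y}-\theta_{a+x,\,a+x+y}$ takes the same value for all $y\in R_x\setminus\{y_0\}$. If this set contains $y$ and $y+1$, a telescoping sum gives
\begin{equation}\label{tel}
q_{y+1}(i)+\dots+q_{x+y}(i)=0\qquad\text{for all }i .
\end{equation}

Let $e=2$. For $x=1,\dots,5$ take $y_0=3,5,1,4,5$ respectively. Then (\ref{tel}) gives the vanishing of
$$q_5,\quad q_4+q_5,\quad q_3+q_4+q_5,\quad q_2+\dots+q_5,\quad q_2+\dots+q_6 .$$
For $6\leq x\leq(N-3)/2$ take $y_0=\max R_x$, which gives $q_2+\dots+q_{x+1}=0$. If $N$ is even, then $R_{N/2-2}=\{1,2,3,4\}$, and we also get $q_3+\dots+q_{N/2}=0$. Hence $q_m=0$ for $2\leq m\leq N/2$. As $q_{N-m}(i)=q_m(i+m)$, all the $q_m$ vanish. This says that $\nu_i=\theta_{a,i+1}-\theta_{a,i}$ does not depend on $a\notin\{i,i+1\}$. So $\theta$ is determined by the $N$ numbers $\theta_{12},\nu_1,\dots,\nu_{N-1}$.

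Let $e=3$. For $x=1$ take $y_0=3$, which gives $q_2=0$. Now $q_2(a+2)$ is the logarithmic derivative of a cross-ratio of $t_a,\dots,t_{a+3}$. Its vanishing for $1\leq a\leq N-3$ determines $\dot t$ from $\dot t_1,\dot t_2,\dot t_3$.

\smallskip\noindent\emph{Step 4: conclusion.} Steps 2 and 3 prove the lemma for $e=2$, $N\geq16$ and for $e=3$, $N\geq13$.

For $e=2$ and $N=15$ there are $31$ pairs $(x,y)$, hence $465=\rho$ chosen terms. Their differentials are therefore independent. They cover $30\cdot15+5=\binom{15}3$ triangles, so all the $T_{ijk}$ have independent differentials.

For $e=3$ and $N=13$ there are $22$ pairs, covering all $286$ triangles. Discard the triangles $\{a,a+1,a+2\}$ for $a=11,12,13$. Step 3 still applies, so the remaining $283=\rho$ functions have independent differentials. They include all those with indices at most $12$.

Since $T_{ijk}$ involves only parameters with indices in $\{i,j,k\}$, the smaller values of $N$ follow in both cases.
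\end{proof}

\begin{proposition}\label{rank}
Let $\Phi$ be very general. If $\Delta_0\geq3\chi$, then $E$ is good. If $\Delta_0<3\chi$, then $H^1(\ad E)=0$.
\end{proposition}
\begin{proof}
We have $\binom{\delta+3}3-\binom N3+\rho=\tau+1$. By lemmas \ref{model} and \ref{design}, the differential of $\Phi\mapsto X\in U$ has rank at least $\min(\tau,\dim U)$. It factors through the differential of $\Mm(\Delta_0)\to U$, whose kernel is $H^1(\ad E)$. Lemma \ref{tangent} and (\ref{tau}) now give $h^1(\ad E)\leq\max(0,\Delta_0-3\chi)$. We conclude by (\ref{RRad}).
\end{proof}

With $u=\delta-6$, we have
\begin{equation}\label{w}
6(3\chi-\Delta_0)=u^3-67u-186\quad(e=2),\qquad 6(3\chi-\Delta_0)=u^3-49u-102\quad(e=3).
\end{equation}
So $\Delta_0<3\chi$ exactly when $e=2$, $\delta\geq16$, or $e=3$, $\delta\geq14$.

\begin{lemma}\label{nondeg}
If $\Delta_0<3\chi$ and $\Phi$ is very general, then $E$ is not degenerate.
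\end{lemma}
\begin{proof}
If $E$ is degenerate, then $w=\dim W_0(E)=3\chi-\Delta_0$ is of the form $\binom{r+3}3$. By (\ref{w}) we have $\binom u3<w<\binom{u+1}3$ for $e=2$, $\delta\geq32$ and for $e=3$, $\delta\geq25$. For $e=3$ the remaining values of $w$ are
$$3,\ 31,\ 68,\ 115,\ 173,\ 243,\ 326,\ 423,\ 535,\ 663,\ 808,$$
and for $e=2$ they are
$$24,\,68,\,123,\,190,\,270,\,364,\,473,\,598,\,740,\,900,\,1079,\,1278,\,1498,\,1740,\,2005,\,2294.$$
The only one of the required form is $364$, with $e=2$, $\delta=21$ and $r=11$.

In that case there is a section $\phi_0$ of $\ad E(6)$ with finitely many zeros. Since $\Phi$ is general, $h^0(\ad E(6))$ is locally constant, so $\phi_0$ extends along every deformation of $\Phi$. Let $\Gamma$ be a general plane section of $X$. We have $H^1(E|_\Gamma(j))=0$ for $j\geq0$. The first paragraph of the proof of lemma \ref{tangent} then applies in the plane, the duality being restricted from $X$. It shows that every first-order deformation of $E|_\Gamma$ with fixed determinant comes from a deformation of $\Phi$. Hence the obstruction map
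$$[\phi_0,\cdot\,]:H^1(\ad E|_\Gamma)\to H^1(\ad E|_\Gamma(6))$$
is zero. As $K_\Gamma=\Oo_\Gamma(18)$, duality shows that every section of $\ad E|_\Gamma(12)$ commutes with $\phi_0$. But $\phi_0$ has no zero on $\Gamma$, and a nonzero element of $\mathfrak{sl}_2$ spans its centralizer. So $h^0(\ad E|_\Gamma(12))=h^0(\Oo_\Gamma(6))=28$. This contradicts $\chi(\ad E|_\Gamma(12))=189$.
\end{proof}

\section{Good components and natural cohomology}

We return to a smooth surface $X$ with $\Pic X=\ZZ\cdot\Oo_X(1)$. It is \emph{general} if it also lies in a certain dense Zariski open set of surfaces, which depends only on $\delta$.

\begin{theorem}\label{main}
Let $X$ be general of degree $\delta\geq4$. For all integers $c_1,c_2$ the following are equivalent:
\begin{itemize}
\item[(a)] $M_X(c_1,c_2)$ has a good component whose general bundle has natural cohomology;
\item[(b)] $4c_2-\delta c_1^2\geq\max(3\chi,\Delta_0)$.
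\end{itemize}
If $\delta\geq14$ or $c_1\equiv\delta\pmod2$, they are also equivalent to:
\begin{itemize}
\item[(c)] $M_X(c_1,c_2)$ has a good component.
\end{itemize}
For $\delta\geq16$, condition (b) says that the expected dimension is nonnegative.
\end{theorem}
\begin{proof}
Proposition \ref{nec} and (\ref{w}) show that (a) implies (b), and that (c) implies (b) in the stated cases. The last sentence also follows from (\ref{w}). It remains to prove that (b) implies (a). After a twist, $c_1=\delta-e$ with $e\in\{2,3\}$. Let $c_2^{\min}$ be the least integer satisfying (b).

Let $U$ be the variety of all smooth surfaces, and take the pair defined by a very general $\Phi$. It is regular and its bundle has natural cohomology, by lemmas \ref{basic} and \ref{tangent}. If $\Delta_0\geq3\chi$, this bundle is good by proposition \ref{rank}. If $\Delta_0<3\chi$, proposition \ref{rank} and lemma \ref{nondeg} allow us to apply proposition \ref{descent}. In both cases some smooth surface carries a good stable bundle with natural cohomology and $c_2=c_2^{\min}$.

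The relative moduli space is smooth over $U$ at a good bundle. So every surface in a dense open subset of $U$ carries such a bundle. Intersect the open sets obtained for $e=2$ and $e=3$, and let $X$ belong to the intersection. Repeated use of proposition \ref{step}, now with $U=\{X\}$, gives a good stable bundle with natural cohomology on $X$ for each $c_2\geq c_2^{\min}$.
\end{proof}

For $c_1=0$, the leading term $\delta^3/8$ of the optimal bound is reached on every surface. We use the following theorem of Faenzi and Pretti \cite[Theorem 2]{FP}, which they state in terms of Ulrich bundles. \emph{For each $m\geq1$, a general instanton bundle $I$ on $\PP^3$ of rank two, with $c_1=0$ and $c_2=\binom{m+1}2$, satisfies $H^*(\Sym^2I\,(t))=0$ for $t=2m-1$, $-2$ and $-2m-3$.}

\begin{proposition}\label{every}
Let $X$ be any smooth surface of degree $\delta\geq4$ with $\Pic X=\ZZ\cdot\Oo_X(1)$. Then $M_X(0,c_2)$ has a good component for $c_2\geq\frac18\delta^2(\delta-2)$ if $\delta$ is even, and for $c_2\geq\frac18\delta(\delta-1)(\delta-3)$ if $\delta$ is odd.
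\end{proposition}
\begin{proof}
Take $m=\lceil(\delta-3)/2\rceil$ and put $G=\Sym^2I$. Then $H^0(G(t))=0$ for $t\leq2m-1$, in particular for $t=\kappa$. Since $H^0(G(-1))=H^1(G(-2))=0$, the restriction of $G$ to a plane has no sections in negative degree. So $H^1(G(-4))$ injects into $H^1(G(-2))=0$. The sequence
$$0\to G(-4)\to G(\kappa)\to G|_X(\kappa)\to0$$
now shows that $I|_X$ is good. It is stable by lemma \ref{nosec}, and its second Chern class $\delta\binom{m+1}2$ is the stated bound. Proposition \ref{step}, with $U=\{X\}$, gives the larger values.
\end{proof}

\begin{remark}\label{open}
For $\delta=5$ and $\delta=7$ this gives good bundles with $c_2=5$ and $c_2=21$, whereas $\Delta_0/4$ is $6$ and $22$. So (c) does not always imply (a). For general $X$, the only cases where theorem \ref{main} does not decide (c) are those with $5\leq\delta\leq13$, $c_1\not\equiv\delta$ and $3\chi\leq\Delta<\Delta_0$. They are finite in number up to twist, and we have not classified them. Nor do we know whether the theorem holds for every $X$ of Picard number one.
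\end{remark}

Lastly we compare with components of excess dimension, as in \cite{Me}. O'Grady (\cite[Proposition 3.33]{OG}, in the form given in \cite[Proposition 1.9]{Me}) showed that, for $\delta\geq14$, the space $M_X(0,c_2)$ has such a component when
$$\tfrac16(\delta^3-7\delta)<c_2<\tfrac13(\delta^3-9\delta^2+26\delta-3).$$

\begin{corollary}\label{red}
Let $X$ be general of degree $\delta\geq9$. Then $M_X(0,c_2)$ has both a good component and a component of excess dimension for all $c_2$ in the nonempty range
$$\max\bigl(3\chi,\ \Delta_0,\ 4(\delta-1)(\delta-2)\bigr)\leq4c_2<\delta^3-8\delta^2+19\delta-6 .$$
If $\delta\geq21$, this holds whenever
$$\tfrac18(\delta^3-6\delta^2+11\delta)\leq c_2<\tfrac13(\delta^3-9\delta^2+26\delta-3).$$
\end{corollary}
\begin{proof}
The good component is given by theorem \ref{main}. For $c_2$ in the first range, let $Z$ consist of $n=c_2+\delta>(\delta-1)^2$ general points on a fixed smooth quadric section of $X$. Forms of degree $\delta-2$ cut out a space of dimension $(\delta-1)^2$ on this curve. So $Z$ has the Cayley--Bacharach property for $K_X(2)$, and the extensions
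$$0\to\Oo_X(-1)\to E\to\Jj_Z(1)\to0$$
form a vector space of dimension $n-(\delta-1)^2$ whose general member is locally free \cite[Theorem 5.1.1]{HL}. We have $h^0(\Jj_Z(1))=0$ and $h^0(\Jj_Z(2))=1$. Hence $E$ is stable and $h^0(E(1))=2$. These bundles therefore fill a family of dimension at least $2n-(\delta-1)^2-2$. This exceeds $4c_2-3\chi$ exactly when $4c_2<\delta^3-8\delta^2+19\delta-6$.

For $\delta\geq21$ the first range begins at $4c_2\geq3\chi$. It overlaps O'Grady's range, because $\frac14(\delta^3-8\delta^2+19\delta-6)>\frac16(\delta^3-7\delta)$.
\end{proof}

\end{document}
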